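\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}

\title{Physical-resource demands for quantum computation\\
with lossy degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting dimensions shows that the equivalent of $N$ qubits requires
about $N/\log N$ degrees of freedom, unless the action is
superpolynomial. We determine how much of that dimension survives
decoherence. For oscillators subject to loss, we find the trade-off
among degrees of freedom, action, loss, number of qubits, running time
and error. Our necessary and sufficient conditions agree up to
absolute constants and allow arbitrary adaptive control. We also show
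that qubit-oscillator circuits with $T$ modes and loss $\gamma$ per
step can be simulated classically at a cost polynomial in
$(4/\gamma)^T$, even at exponentially large energy. At fixed loss,
therefore, action cannot replace degrees of freedom.
\end{abstract}

\section{Introduction}

A quantum computer needs a large Hilbert space, and it can get one in
two ways. It can use many degrees of freedom, or it can use a large
region of phase space for each of a few. Caves, Deutsch and
Blume-Kohout \cite{CDB,BCD} found the rate of exchange. If $T$ degrees
of freedom are to hold $N$ qubits, each must supply an action
$A\sim2^{N/T}$ in units of Planck's constant. Polynomial action thus
requires $T\gtrsim N/\log N$.

For an isolated computer this cannot be improved. Brenner, Dias and
Koenig \cite{BDK} simulate $N$-qubit circuits on $T$ oscillators with
energy $2^{O(N/T)}$ times a polynomial, and with exponential energy
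three oscillators and a qubit can factor integers \cite{BCCK}. A real
computer, however, has to keep its Hilbert space coherent until the
computation ends. Our question is this: {\em what resources are
needed to keep $N$ qubits for $L$ steps, with error $\varepsilon$, if
every degree of freedom loses a fraction $\gamma$ of its quanta in
each step?}

Three limiting cases are understood. First, for one step and
$T\to\infty$, the quantum capacity allows $\log[(1-\gamma)/\gamma]$
qubits per mode for $\gamma<1/2$ \cite{WPG}, or $\log(1/\gamma)$ with
two-way classical communication \cite{PLOB}.\footnote{We write $\log$
for the base-2 logarithm, $\ln$ for the natural one, and $\asymp$ for
equality up to absolute constant factors.} Wilde recently proved the
strong converse for the unassisted capacity \cite{WildeSC}. These
results do not say how small the error can be below capacity, and so
do not limit the running time. Second, for computers made of qubits,
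Fawzi, M\"uller-Hermes and Shayeghi showed that $\Omega(N+\log L)$
physical qubits are necessary \cite{FMS}. Bharti, Haug and Tanggara
obtained the tight order $N+\log(L/\varepsilon)$ for erasures at a
fixed rate \cite{BHT}. A qubit has no spare action to trade. Third,
for exact correction of a given number of losses, which is the limit
$\gamma\to0$, Zhang and Chen found the order of the necessary number
of quanta at fixed logical dimension \cite{ZC}; see also
Ref.~\cite{PI}.

Our main result, Theorem~\ref{thm:law}, answers the question with all
the parameters free. What is new is the necessary condition, which
limits the lifetime of every code and every adaptive strategy at any
action. We prove it by continuing the information leaked to the
environment analytically in the strength of the noise. The matching
codes come from a known construction \cite{KLV,AAB}.

A bound on storage leaves open that some algorithm uses oscillators
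without storing qubits in them. Reference~\cite{CDB} excludes such
algorithms by assumption. Theorem~\ref{thm:sim} removes the need for
that assumption in the circuit model of Refs.~\cite{BDK,BCCK}, by
giving a classical simulation whose cost is set by the loss. Earlier
rigorous simulations rest on energy bounds \cite{UQC,LBL} or treat
expectation values in particular regimes of noise \cite{UCHA}.

\section{Degrees-of-freedom analysis with decoherence}

\subsection{Role of the environment}

A degree of freedom is a canonical pair, or {\em mode}. Let $\hat n$
be the total number of quanta in the $T$ modes. Let $D(\alpha)$,
$\alpha\in\mathbb C^T$, be the displacement operators, and put
$\dd\alpha=\prod_j\dd^2\alpha_j/\pi$. For trace-class $\sigma$,
\begin{equation}
\int\dd\alpha\,D(\alpha)\sigma D(\alpha)^\dagger=(\Tr\sigma)\,I\;.
\label{eq:res}
\end{equation}

A {\em machine\/} encodes its input, undergoes $L$ rounds of loss
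separated by control operations, and decodes. In a round of loss, each
mode meets a fresh vacuum mode at a beam splitter of transmissivity
$\eta=1-\gamma$. Encoding, control and decoding are arbitrary
noiseless quantum instruments. They may use ancillas and an unlimited
noiseless digital record, but the $T$ modes are the only quantum
system kept through a round of loss. This is the model of
Ref.~\cite{FMS} with modes in place of qubits.

The machine has {\em action $A$ per mode\/} if every state entering a
round of loss is supported on $\hat n\le TA$. We allow $A=\infty$,
meaning no restriction. The machine {\em holds $N$ qubits with error
$\varepsilon$\/} if, given half of a maximally entangled state of
Schmidt rank $M=2^N$, it returns that state with fidelity
$F\ge1-\varepsilon$. A computer that can apply every $N$-qubit circuit
of depth $L$ to quantum data must be able to do this. Conversely,
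gates can be inserted into the control operations of the machines
constructed below.

Loss introduces a phase-space scale of its own. Write
\begin{equation}
\tau_b=(1+b)^{-T}\Bigl(\frac b{1+b}\Bigr)^{\hat n}
\label{eq:tau}
\end{equation}
for the thermal state with $b$ quanta per mode, and set
$a=1/\gamma-1$, so that $\tau_a=\gamma^T\eta^{\hat n}$. Suppose the
lost light is heterodyned, with result $\sqrt\gamma\,\alpha$.
Projecting the environment on the vacuum applies $\eta^{\hat n/2}$ to
the modes, and the beam splitter turns $D(\alpha)$ into
$D(\sqrt\eta\,\alpha)\otimes D(\sqrt\gamma\,\alpha)$. The Kraus
operators, with respect to $\dd\alpha$, are therefore
\begin{equation}
K_\alpha=D(\sqrt\eta\,\alpha)\,\tau_a^{1/2}\,D(\alpha)^\dagger\;.
\label{eq:kraus}
\end{equation}
These are the transfer operators of continuous-variable teleportation
\cite{Hofmann}. They confine each mode to roughly $1/\gamma$ Planck
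cells around a classical point.

To make this quantitative, put $Z=(4b+2)^T$ and note that
$\Tr\tau_b^{1/2}=(\sqrt{1+b}+\sqrt b)^T\le\sqrt Z$. For $0<w<1$, let
$\Pi$ project on the eigenvectors of $\tau_b$ with eigenvalue at least
$w^2/Z$. This is a cutoff on $\hat n$. Comparing the square root of
each eigenvalue with $w/\sqrt Z$ gives
\begin{equation}
\operatorname{rank}\Pi\le Z/w\;,\qquad
\Tr[(I-\Pi)\tau_b]\le w\;,\qquad
\Pi\le(Z/w^2)\,\tau_b\;.
\label{eq:cut}
\end{equation}

\subsection{Resource requirements}

Each mode must carry a dimension $d=2^{N/T}$. We measure the action
and the isolation that are left over by $u$ and $v$, and combine them
into $\Lambda$:
\begin{equation}
u=\sqrt{\frac Ad}\;,\qquad v=\frac1{\gamma d}\;,\qquad
\Lambda=u\ln\Bigl(1+\frac vu\Bigr)\;.
\end{equation}
For $A=\infty$ we set $\Lambda=v$. In all cases
$(\ln2)\min\{u,v\}\le\Lambda\le v$.

The rough picture is simple. Spare action lets a code correct about
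$u$ losses per mode, but it also causes $\gamma A=u^2/v$ losses per
mode. More action helps only until $u$ reaches $v$. The precise
statement follows.

\begin{theorem}\label{thm:law}
There are absolute constants $C,c>0$ such that the following holds for
all integers $T,N,L\ge1$ and all $1\le A\le\infty$, $0<\gamma<1$ and
$0<\varepsilon\le1/20$.

{\rm(a)} If a machine with action $A$ per mode holds $N$ qubits for
$L$ steps with error $\varepsilon$, then
\begin{equation}
2^{N/T}\le C\min\{A,1/\gamma\}\qquad\mbox{and}\qquad
\ln(L/\varepsilon)\le C\,T\Lambda\;.
\label{eq:law}
\end{equation}

{\rm(b)} If both inequalities hold with $c$ in place of $C$, such a
machine exists.
\end{theorem}

We prove (b) in Sec.~\ref{sec:codes} and (a) in Sec.~\ref{sec:ent}.
Part (a) also covers thermal loss and phase-space diffusion. Each of
these is a pure loss followed by an amplifier \cite{CGH}, and the
amplifier can be counted as control. Diffusion that adds $\nu$ quanta
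per mode has $\gamma=\nu/(1+\nu)$.

Put $\ell=\ln(L/\varepsilon)$. Three regimes are worth separating.
\begin{enumerate}
\item {\em Short computations}, $\ell\le T$. The condition reduces to
$2^{N/T}\lesssim\min\{A,1/\gamma\}$. This joins the count of
Ref.~\cite{CDB} to the limit known from capacities. At fixed loss $T$
must grow strictly linearly with $N$. The quasilinear growth
$T\sim N/\log N$ is available only if the loss falls as a power of
$N$.

\item {\em Ample action}, $A\ge1/(\gamma^2d)$. For small enough
$\gamma d$, the best attainable lifetime is
\begin{equation}
L/\varepsilon=\exp\bigl[\Theta\bigl(T\,2^{-N/T}/\gamma\bigr)\bigr]\;.
\end{equation}
Thus the exponential dependence on $1/\gamma$ achieved by
Gottesman-Kitaev-Preskill codes \cite{Zheng} has the optimal order. A
single particle undergoing phase-space diffusion cannot keep even one
qubit beyond $e^{O(1/\gamma)}$ steps, however large its orbit. For
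$A=\infty$ and $\gamma\le c/2$, the least number of modes
is\footnote{Put $t=N/T$ and $y=N/[\gamma(N+\ell)]$. Up to a factor of
two, Eq.~(\ref{eq:law}) bounds $\gamma2^t(1+t\ell/N)$ by a constant.
Since $2^t-1\le t2^t\le4^t-1$, this quantity lies between $(2^t-1)/y$
and $\gamma+(4^t-1)/y$. The largest allowed $t$ is therefore of order
$\log(1+y)$.}
\begin{equation}
T_{\min}\asymp1+\frac{N}
{\log\Bigl(1+\dfrac{N}{\gamma\,(N+\ell)}\Bigr)}\;.
\label{eq:Tmin}
\end{equation}
In contrast to the qubit result \cite{BHT}, this is not the sum of a
cost for size, $N/\log(1/\gamma)$, and a cost for time, $\gamma\ell$.
When those two are equal and large, $T_{\min}$ has the larger order
$N/\log\log(1/\gamma)$.

\item {\em Scarce action}, $A<1/(\gamma^2d)$. The attainable $\ell$
now grows as $\sqrt A$, up to a logarithm. A code with at most
$n\ge T$ quanta that corrects $k$ losses has one-step error at most
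$(n\gamma)^{k+1}$. Letting $\gamma\to0$ in Eq.~(\ref{eq:law}) gives
$k+1\le C\sqrt{nT/d}$. At fixed $N$ this recovers the quadratic growth
of $n$ with $k$ found in Refs.~\cite{ZC,PI} for permutation-invariant
codes, which are equivalent to codes with a fixed number of quanta
\cite{AAB}.
\end{enumerate}

\subsection{Codes that meet the requirements}
\label{sec:codes}

We prove Theorem~\ref{thm:law}(b) with $c=2^{-16}$. The method is that
of Knill, Laflamme and Viola \cite{KLV}, as applied to number states
by Aydin, Albert and Barg \cite{AAB}. It uses Tverberg's theorem
\cite{Tverberg}: any $(M-1)(J+1)+1$ points of $\mathbb R^J$ can be
divided into $M$ parts whose convex hulls have a common point.

Set
\[
u'=\min\{u,2^{-11}v\}\;,\quad\lambda=u'/16\;,\quad
k=\lfloor T\lambda\rfloor\;,\quad n=\lfloor Tu'^2d\rfloor\le TA\;.
\]
The first hypothesis gives $\lambda\ge1$. The number of occupation
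vectors $m$ with at most $n$ quanta is
$\binom{n+T}T\ge(1+n/T)^T\ge(256\lambda^2)^TM$. The number of loss
patterns $\mu$ with at most $k$ quanta is
$J=\binom{k+T}T\le(2e\lambda)^T$. An $\ell_1$ ball of radius $2k$
contains at most $2^T\binom{2k+T}T\le(6e\lambda)^T$ integer points.
Because $256>24e^2$, a greedy choice gives at least $2MJ$ occupation
vectors with pairwise $\ell_1$ distances greater than $2k$.

Loss has Kraus operators
$E_\mu|m\rangle=\sqrt{p(\mu|m)}\,|m-\mu\rangle$, where $p(\mu|m)$ is a
product of binomial distributions. Apply Tverberg's theorem to the
points $(p(\mu|m))_{|\mu|\le k}$ of the chosen vectors. It gives $M$
probability distributions $\pi_i$, with disjoint supports, for which
$\sum_m\pi_i(m)p(\mu|m)=\bar p_\mu$ is independent of $i$. The states
$|c_i\rangle=\sum_m\sqrt{\pi_i(m)}\,|m\rangle$ then satisfy
\[
\langle c_i|E_\mu^\dagger E_{\mu'}|c_j\rangle
=\bar p_\mu\,\delta_{ij}\delta_{\mu\mu'}\;,\qquad|\mu|,|\mu'|\le k\;,
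\]
since $m-\mu=m'-\mu'$ forces $m=m'$. By the Knill-Laflamme conditions
\cite{KL}, all these losses can be undone exactly.

A round therefore fails with probability at most
\[
p=\binom n{k+1}\gamma^{k+1}
\le\Bigl(\frac{16eu'}v\Bigr)^{T\lambda}
\le\Bigl(1+\frac v{u'}\Bigr)^{-Tu'/32}\;,
\]
where the last step uses $v/u'\ge2^{11}$. For either value of $u'$ we
have $u'\ln(1+v/u')\ge2^{-11}\Lambda$. Hence
$p\le e^{-cT\Lambda}\le\varepsilon/L$. Recovering into the code after
each round gives $F\ge1-\varepsilon$.\qed

\subsection{Quantum computing in a few oscillators}

We now turn from storage to algorithms. A {\em hybrid circuit\/} has
$T$ modes, initially in the vacuum, and $q$ noiseless qubits. Each of
its $L$ steps is one of the following operations, followed by loss
$\gamma$ on every mode:
\begin{enumerate}
\item[(i)] a one- or two-qubit gate, or a qubit measurement;
\item[(ii)] a position measurement of some modes, reported to $B$
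binary places, after which those modes are reset to the vacuum;
\item[(iii)] a Gaussian unitary $U_j=e^{i\phi_j}D(y_j)U(S_j)$, which
may depend on the value $j\in\{0,1\}$ of a control qubit.
\end{enumerate}
Here $S_j$ is symplectic, $U(S_j)$ has positive vacuum amplitude, and
the entries of $y_j$ and $S_j$ are at most $2^B$ in magnitude. A
polynomial-time classical controller chooses each operation from the
earlier outcomes and supplies its parameters to any requested
precision. The energy can be exponential in $BL$. The circuits of
Refs.~\cite{BDK,BCCK} are built from these operations.

\begin{theorem}\label{thm:sim}
The outcomes of a hybrid circuit can be sampled classically, to total
variation distance $\varepsilon$, with a number of bit operations
polynomial in $L$, $B$, $1/\varepsilon$, $2^q$ and $(4/\gamma)^T$.
\end{theorem}

The simulation follows the state in a moving number basis, an idea
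used numerically by Schack, Brun and Percival \cite{SBP}. Its first
step is a one-shot form of the fact that loss has finite entanglement
cost \cite{WildeEC}.

\begin{proof}
{\em Truncation.} Take $\Pi$ from Eq.~(\ref{eq:cut}) with $b=a$ and
$w=\varepsilon^2/4L$. Its rank is $r\le(4/\gamma)^T/w$, and
$\Pi\le\Gamma\tau_a$ with $\Gamma=(4/\gamma)^T/w^2$. Let
$w'=\Tr[(I-\Pi)\tau_a]\le w$, and replace $K_\alpha$ by
\[
K'_\alpha=(1-w')^{-1/2}D(\sqrt\eta\,\alpha)\,\Pi\tau_a^{1/2}
D(\alpha)^\dagger\;.
\]
By Eq.~(\ref{eq:res}),
$\int\dd\alpha\,K_\alpha'^\dagger K'_\alpha=I$ and
$\int\dd\alpha\,K_\alpha'^\dagger K_\alpha=\sqrt{1-w'}\,I$. If all
operations are dilated to isometries, the final states of the original
and the modified circuit thus have overlap $(1-w')^{L/2}$. Their trace
distance is at most $\sqrt{Lw}=\varepsilon/2$.

{\em Sampling.} Conditioned on all outcomes, including the
$\alpha$'s, the state of the modified circuit after a step is
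$D(x)\psi$, with $x\in\mathbb C^T$ and
$\psi\in\mathbb C^{2^q}\otimes\operatorname{ran}\Pi$. We store $x$ and
$\psi$. The reduced state of $\psi$ on the modes is at most $\Pi$, and
hence at most $\Gamma\tau_a$.

Operation (i) is finite matrix algebra. In (ii), the outcome density
is at most $\Gamma$ times the Gaussian position density of
$D(x)\tau_aD(x)^\dagger$, so we sample it by rejection. The updated
state is computed from Hermite functions and has the same form.

For (iii) and the loss after it, let $\psi_j$ be the component of
$\psi$ with control value $j$. The loss after (i) or (ii) is the case
$U_j=I$. The density of $\alpha$ is
\[
p(\alpha)=\sum_j\|K'_\alpha U_jD(x)\psi_j\|^2
\le2\Gamma\,[g_0(\alpha)+g_1(\alpha)]\;,
\]
where
$g_j(\alpha)=\Tr[D(\alpha)\tau_aD(\alpha)^\dagger\,
U_jD(x)\tau_aD(x)^\dagger U_j^\dagger]$. In real coordinates $g_j$ is
the Gaussian density with mean $S_jx+y_j$ and covariance
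$(2a+1)(I+S_jS_j^{\mathsf T})/4$. Draw $\alpha$ from $(g_0+g_1)/2$ and
accept it with probability $p/[2\Gamma(g_0+g_1)]$. A trial succeeds
with probability $1/4\Gamma$. The new center is $\sqrt\eta\,\alpha$,
and the new vector is proportional to
$\sum_j\Pi\tau_a^{1/2}D(\alpha)^\dagger U_jD(x)\psi_j$.

All this requires only $r^2$ number-basis matrix elements of each
$D(\alpha)^\dagger U_jD(x)$, which is $D(S_jx+y_j-\alpha)U(S_j)$ times
an explicit phase. Up to factorials, these are the vacuum amplitude
times the Taylor coefficients of $e^Q$, for an explicit quadratic
polynomial $Q$ in $2T$ variables. The relation
$\partial e^Q=(\partial Q)e^Q$ gives each coefficient from lower ones
in $O(T)$ operations \cite{MQ}.

{\em Precision.} Let $\bP$ denote polynomials in the parameters of the
theorem, not always the same one. Stop each rejection loop after $\bP$
trials. Drive the exact algorithm and a fixed-point implementation
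with the same standard normal and uniform variables. By a union bound,
the exact run has all the following properties with probability at
least $1-\varepsilon/2$:
\begin{itemize}
\item no loop is stopped, and all normal variables have magnitude at
most $\bP$;
\item every accepted trial had acceptance probability at least
$1/\bP$, and every observed qubit outcome had probability at least
$1/\bP$;
\item no uniform variable is within $2^{-\bP}$ of its threshold, and
no measured position, whose density is $O(\Gamma)$, is within
$2^{-\bP}$ of a rounding boundary.
\end{itemize}
A step then multiplies $1+|x|$ by at most $2^{\bP}$, so
$|x|,|\alpha|\le2^{\bP}$ throughout. The covariances have eigenvalues
between $1/4$ and $2^{\bP}$. The proposal densities at the sampled
points are therefore at least $2^{-\bP}$, and so are the norms by
which we divide. The remaining operations evaluate polynomials of
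degree $O(r)$ and exponentials of quadratics with nonpositive real
part. Thus every quantity computed in a step, and its first
derivatives in the inputs of that step, are bounded by $2^{\bP}$
within distance $2^{-\bP}$ of the exact run. Errors grow by at most
$2^{\bP}$ per step. With $L\bP$ bits of precision, the two runs make
the same decisions and report the same outcomes.
\end{proof}

If three oscillators and a qubit could factor in polynomial time with
even an inverse-polynomial loss per step, factoring would therefore
have a polynomial-time randomized classical algorithm. More generally,
a polynomial-size hybrid circuit for a task of classical cost
$2^{\Omega(N)}$ needs $T\log(4/\gamma)+q=\Omega(N)$, whatever its
energy. The truncation step made no use of the gate set. Under
arbitrary control, the modes carry no more from one step to the next,
up to error $\varepsilon/2$, than a classical vector and
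$\lceil T\log(4/\gamma)+\log(4L/\varepsilon^2)\rceil$ qubits.

\section{Role of entanglement}
\label{sec:ent}

We now prove Theorem~\ref{thm:law}(a). The machine starts with a fixed
supply of entanglement with a reference system $R$ of dimension $M$,
and it cannot replenish that supply. We show that every round of loss
consumes a minimum amount. For erasure noise one can simply wait for a
round in which everything is erased \cite{BHT}. For loss, the chance
that all quanta disappear tends to zero as the action grows, so a
different argument is needed.

\subsection{Entanglement consumed in one step}

Imagine an observer who records the Kraus index of every control
operation and heterodynes all the lost light. This does not affect the
machine. Conditioned on the observer's record, $R$ and the machine are
in a pure state $\Psi$. Its marginal $\rho$ on $R$ is a martingale:
each operation changes it to a random $\rho'$ with $\E\rho'=\rho$.
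Such martingales are familiar from the purification of quantum
trajectories \cite{MK}.

We measure the entanglement by
\[
G(\rho)=2\Tr(\rho Y)=2-\frac2M\Tr Y\;,\qquad Y=(I+M\rho)^{-1}\;.
\]
Since $p/(1+Mp)$ is increasing and concave in $p$, every projector $P$
of rank at most $r$ obeys
\begin{equation}
\Tr(P\rho Y)\le r/(r+M)\;.
\label{eq:rank}
\end{equation}
Thus $G\le1$, and initially $G=1$. The fidelity of a pure state with a
maximally entangled state is at most $(\Tr\sqrt\rho)^2/M$. By the
Cauchy-Schwarz inequality this is at most
$\Tr(\rho Y)\Tr(Y^{-1})/M=G$. Hence $F\le\E G$ at the end.

Put $\Delta=\rho'-\rho$ and $Y'=(I+M\rho')^{-1}$. The resolvent
identity gives $Y'=Y-MY\Delta Y+M^2Y\Delta Y'\Delta Y$. Using
$\E\Delta=0$, and then H\"older's inequality with
$\|Y'^{-1/2}\|_2^2=2M$, we find
\begin{equation}
G(\rho)-\E G(\rho')=2M\,\E\|Y'^{1/2}\Delta Y\|_2^2
\ge\bigl(\E\|\Delta Y\|_1\bigr)^2\;.
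\label{eq:drift}
\end{equation}
In particular $\E G$ never increases. The final bound contains no
factor of $M$, which is the reason for our choice of $G$.

Now fix a pure state $\Psi$ about to undergo loss, with marginal
$\omega$ on the modes. For a trace-class operator $\sigma$ on the
modes, define the matrix-valued function
\[
\varphi_\sigma(\alpha)=\Tr_{\rm modes}\bigl[D(\alpha)\sigma
D(\alpha)^\dagger(\Psi-\rho\otimes\omega)\bigr]\,Y\;,\qquad
\|\varphi\|=\int\dd\alpha\,\|\varphi(\alpha)\|_1\;.
\]
The singular-value decomposition of $\sigma$, the Cauchy-Schwarz
inequality and Eq.~(\ref{eq:res}) give
$\|\varphi_\sigma\|\le2\|\sigma\|_1$. Displacing $\sigma$ merely
translates $\varphi_\sigma$.

Let $\delta(b)=\|\varphi_{\tau_b}\|$. For $b\ge0$ this equals
$\E\|(\rho_\alpha-\rho)Y\|_1$, where $\rho_\alpha$ is the state of $R$
after the measurement with effects $D(\alpha)\tau_bD(\alpha)^\dagger$.
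By Eqs.~(\ref{eq:kraus}) and (\ref{eq:drift}), the round of loss
lowers $G$ on average by at least $\delta_\gamma^2$, where
$\delta_\gamma=\delta(1/\gamma-1)$.

A sufficiently sharp measurement always has a large effect.

\begin{lemma}\label{lem:sharp}
Suppose a spectral projector $\Pi$ of $\tau_b$ has rank at most $M/2$
and $\Tr[(I-\Pi)\tau_b]\le1/20$. Then
\[
\E G(\rho_\alpha)\le\tfrac{23}{30}\qquad\mbox{and}\qquad
\delta(b)\ge\tfrac12G(\rho)-\tfrac{23}{60}\;.
\]
\end{lemma}

\begin{proof}
Let $p(\alpha)$ be the outcome density. Splitting
$\tau_b=\Pi\tau_b+(I-\Pi)\tau_b$ splits $p(\alpha)\rho_\alpha$ into
two positive parts. The first has rank at most $M/2$, because $\Psi$
is pure. Let $P_\alpha$ project on its support. The trace of the
second integrates to at most $1/20$, so
$\E\|(I-P_\alpha)\rho_\alpha\|_1\le1/20$.

For the first claim, insert $I=P_\alpha+(I-P_\alpha)$ in
$\frac12G(\rho_\alpha)=\Tr[\rho_\alpha(I+M\rho_\alpha)^{-1}]$. By
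Eq.~(\ref{eq:rank}) the mean is at most $1/3+1/20=23/60$. For the
second claim, Eq.~(\ref{eq:rank}) gives
\[
\|(\rho-\rho_\alpha)Y\|_1
\ge\operatorname{Re}\Tr[(I-P_\alpha)(\rho-\rho_\alpha)Y]
\ge\tfrac12G(\rho)-\tfrac13-\|(I-P_\alpha)\rho_\alpha\|_1\;.
\]
Now average over $\alpha$.
\end{proof}

\subsection{From strong loss to weak loss}

The actual environment makes a much blurrier measurement than the one
in Lemma~\ref{lem:sharp}. The next lemma limits how much blurring can
hide, with no assumption on the energy. Related uses of Hadamard's
theorems occur in classical population recovery \cite{MS,PSW}. We
apply these theorems to functions with values in a Banach space, to
which they extend by composing with linear functionals.

\begin{lemma}\label{lem:strip}
For all $a,b\ge0$,
\[
\delta(a)\ge\delta(b)\Bigl(\frac{\delta(b)}{2\cdot4^T}\Bigr)^\kappa\;,
\qquad\kappa=\frac{4(1+a)}{1+3b}\;.
\]
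\end{lemma}

\begin{proof}
Equation~(\ref{eq:tau}) defines $\tau_z$ for complex $z$ with
$\operatorname{Re}z>-1/2$. It is analytic there in trace norm, and
\begin{equation}
\|\tau_z\|_1=(|1+z|-|z|)^{-T}
\le\Bigl(\frac{2|1+z|}{1+2\operatorname{Re}z}\Bigr)^T\;.
\label{eq:left}
\end{equation}
For real $z>a$, adding Gaussian noise to $\tau_a$ gives
\[
\tau_z=\int\dd\beta\,(z-a)^{-T}e^{-|\beta|^2/(z-a)}
D(\beta)\tau_aD(\beta)^\dagger\;.
\]
By analyticity this holds whenever $\operatorname{Re}z>a$. Thus
$\varphi_{\tau_z}$ is a convolution of $\varphi_{\tau_a}$, and the
$L^1$ norm of the kernel gives
\begin{equation}
\|\varphi_{\tau_z}\|\le
\Bigl(\frac{|z-a|}{\operatorname{Re}z-a}\Bigr)^T\delta(a)\;.
\label{eq:right}
\end{equation}

Consider $g(z)=[(1+b)/(1+z)]^T\varphi_{\tau_z}$ on the strip
$x_0\le\operatorname{Re}z\le x_1$, where $x_0=(b-1)/4$ and
$x_1=a+b+1$. By Eq.~(\ref{eq:left}), $\|g\|\le2\cdot4^T$ throughout
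the strip. On its right edge $|z-a|\le|1+z|$ and
$\operatorname{Re}z-a=1+b$, so Eq.~(\ref{eq:right}) gives
$\|g\|\le\delta(a)$. The three-lines theorem at $z=b$ yields
\[
\delta(b)\le(2\cdot4^T)^{1-\theta}\delta(a)^\theta\;,\qquad
\theta=\frac{b-x_0}{x_1-x_0}\;.
\]
Since $(1-\theta)/\theta=\kappa$, this is the claim.
\end{proof}

Suppose $G(\rho)\ge9/10$. If $d\ge80$, choose $b$ by $4b+2=d/40$.
Equation~(\ref{eq:cut}) with $w=1/20$ then gives a projector of rank
at most $20(d/40)^T\le M/2$. If $d<80$, choose $b=0$, for which
$\tau_b$ has rank one. In both cases $1+3b\ge d/80$, and
Lemma~\ref{lem:sharp} gives $\delta(b)\ge1/15$. Since
$30\cdot4^T\le e^{5T}$, Lemma~\ref{lem:strip} shows that
\begin{equation}
\ln\frac2{\delta_\gamma}\le4+\frac{1600\,T}{\gamma d}
\qquad\mbox{for every }0<\gamma\le1\;.
\label{eq:leak}
\end{equation}

When the action is scarce, a second continuation does better.

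\begin{lemma}\label{lem:circle}
If $\Psi$ is supported on $\hat n\le n$ and $0<\gamma<\gamma_1\le1$,
then
\[
\ln\frac2{\delta_\gamma}\le
\Bigl(1+\ln\bigl(2\sqrt{\gamma_1/\gamma}\,\bigr)\Bigr)
\Bigl(\ln\frac2{\delta_{\gamma_1}}+60\,n\gamma_1\Bigr)\;.
\]
\end{lemma}

\begin{proof}
With $\hat a^\mu$ denoting a product of annihilation operators, let
\[
\mathcal E_s(X)=\sum_\mu\frac{(1-s^2)^{|\mu|}}{\mu!}\,
s^{\hat n}\hat a^\mu X\hat a^{\dagger\mu}s^{\hat n}\;.
\]
For $0<s\le1$ this is the state of the environment after loss $s^2$.
Replacing $s$ by $-s$ conjugates it by parity. Let $f(s)$ be the
function
$\xi\mapsto\langle\xi|\mathcal E_s(\Psi-\rho\otimes\omega)
|\xi\rangle\,Y$, where $|\xi\rangle$ is a coherent state. Then $f$ is
a polynomial in $s$, and $\|f(s)\|=\delta_{s^2}$ for real $s$ with
$0<|s|\le1$. Equation~(\ref{eq:right}) for real $z$ shows that
$\|f\|\le\delta_\gamma$ on $[-\sqrt\gamma,\sqrt\gamma\,]$.

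For complex $s$, the operators $s^{\hat n}$ and $|s|^{\hat n}$ differ
by a unitary. Summing the trace norms of the terms with the binomial
theorem, separately for $\Psi$ and $\rho\otimes\omega$, gives
\[
\|f(s)\|\le2\,(|s|^2+|1-s^2|)^n\le2e^{2n|s|^2}\;.
\]
Substitute $s=\sqrt\gamma\,(\zeta+\zeta^{-1})/2$. The value
$s=\sqrt{\gamma_1}$ corresponds to a real $\zeta_1$ with
$1<\zeta_1\le2\sqrt{\gamma_1/\gamma}$. On $|\zeta|=1$ we have
$\|f\|\le\delta_\gamma$. On $|\zeta|=e\zeta_1$ we have
$|s|\le2e\sqrt{\gamma_1}$, and so $\|f\|\le2e^{60n\gamma_1}$. The
three-circles theorem gives
$\delta_{\gamma_1}/2\le(\delta_\gamma/2)^\theta e^{60n\gamma_1}$ with
$\theta=1/(1+\ln\zeta_1)$, which proves the claim.
\end{proof}

\subsection{Entanglement consumed in a computation}

Consider a machine with $F\ge1-\varepsilon\ge19/20$. Since $\E G$
never increases, $\E G\ge1-\varepsilon$ at all times.

The states entering a round of loss lie in a space of dimension at
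most $(2eA)^T$. If $d\ge4eA$, this is at most $M/2$, and
Eq.~(\ref{eq:rank}) gives $G\le2/3$. If $d\ge160/\gamma$,
Eq.~(\ref{eq:cut}) with $b=a$ and $w=1/20$ gives rank at most
$20(4/\gamma)^T\le M/2$. Lemma~\ref{lem:sharp} then gives
$\E G\le23/30$ after the first round. Both are impossible. This proves
the first inequality in Eq.~(\ref{eq:law}). It also shows that $u$,
$v$ and $\Lambda$ are bounded below by positive absolute constants.

Next take any conditional state with $G\ge9/10$ entering a round of
loss. If $v\le u$, Eq.~(\ref{eq:leak}) gives
$\ln(2/\delta_\gamma)\le4+1600\,Tv$, and $\Lambda\ge v\ln2$. If $v>u$,
put $\gamma_1=(Ad)^{-1/2}<1$. Then $\gamma_1/\gamma=v/u>1$,
$1/(\gamma_1d)=u$ and $TA\gamma_1=Tu$. Lemma~\ref{lem:circle},
together with Eq.~(\ref{eq:leak}) at $\gamma_1$, gives
\[
\ln\frac2{\delta_\gamma}\le3\ln\Bigl(1+\frac vu\Bigr)\,
(4+1660\,Tu)\;.
\]
In both cases $\delta_\gamma\ge2e^{-C'T\Lambda}$ for an absolute
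constant $C'$.

By Markov's inequality, the state entering any round has $G\ge9/10$
with probability at least $1/2$. By Eq.~(\ref{eq:drift}), each round
therefore lowers $\E G$ by at least $2e^{-2C'T\Lambda}$. The total
decrease over $L$ rounds is at most $\varepsilon$, so
$\ln(L/\varepsilon)\le2C'T\Lambda$. This completes the proof of
Theorem~\ref{thm:law}.\qed

\section{Conclusion}

Planck's constant fixes how many dimensions a degree of freedom has.
Its coupling to the environment fixes how many of them can be used,
and for how long. Theorem~\ref{thm:law} puts both limits into one
trade-off, whose noiseless limit is the relation $A\sim2^{N/T}$ of
Ref.~\cite{CDB}. With loss, the number of degrees of freedom cannot
fall below Eq.~(\ref{eq:Tmin}) at any action. Theorem~\ref{thm:sim}
shows that hybrid circuits cannot escape the demand for degrees of
freedom through a different choice of algorithm.

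These results have limits. The constants $C$ and $c$ are far apart, so
the theorem determines scaling and is not a design rule for small
devices. A finite $A$ is a cap on the number of quanta; under a bound
on mean energy alone, only the $A=\infty$ form of part (a) applies.
Finally, the model grants perfect control between rounds of loss. This
makes the necessary conditions stronger, but it means that part (b)
establishes their optimality without giving a fault-tolerant
architecture. Whether noisy local gates can reach the same trade-off
remains open.

\begin{thebibliography}{99}\small

\bibitem{CDB} C.~M. Caves, I.~H. Deutsch and R.~Blume-Kohout,
``Physical-resource demands for scalable quantum computation,'' SPIE
Conference on Fluctuations and Noise in Photonics and Quantum Optics
(2003).

\bibitem{BCD} R.~Blume-Kohout, C.~M. Caves and I.~H. Deutsch,
Found. Phys. {\bf32}, 1641 (2002).

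\bibitem{BDK} L.~Brenner, B.~Dias and R.~Koenig, ``Trading modes
against energy,'' arXiv:2509.18854.

\bibitem{BCCK} L.~Brenner, L.~Caha, X.~Coiteux-Roy and R.~Koenig,
``Factoring an integer with three oscillators and a qubit,''
arXiv:2412.13164.

\bibitem{WPG} M.~M. Wolf, D.~P\'erez-Garc\'{\i}a and G.~Giedke,
Phys. Rev. Lett. {\bf98}, 130501 (2007).

\bibitem{PLOB} S.~Pirandola, R.~Laurenza, C.~Ottaviani and L.~Banchi,
Nat. Commun. {\bf8}, 15043 (2017).

\bibitem{WildeSC} M.~M. Wilde, ``Strong converse for the quantum
capacity of the pure-loss bosonic channel,'' arXiv:2609.16608.

\bibitem{FMS} O.~Fawzi, A.~M\"uller-Hermes and A.~Shayeghi, ``A lower
bound on the space overhead of fault-tolerant quantum computation,''
arXiv:2202.00119.

\bibitem{BHT} K.~Bharti, T.~Haug and A.~Tanggara, ``Fault-tolerant
quantum computation cannot be achieved with constant spacetime
overhead,'' arXiv:2608.26272.

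\bibitem{ZC} Y.-X. Zhang and J.-L. Chen, ``Optimal lengths of
permutation-invariant quantum codes,'' arXiv:2612.00683.

\bibitem{PI} ``On the minimum length of permutation-invariant codes,''
arXiv:2612.37222.

\bibitem{KLV} E.~Knill, R.~Laflamme and L.~Viola,
Phys. Rev. Lett. {\bf84}, 2525 (2000).

\bibitem{AAB} A.~Aydin, V.~V. Albert and A.~Barg, ``Quantum error
correction beyond $SU(2)$: spin, bosonic, and permutation-invariant
codes from convex geometry,'' arXiv:2509.20545.

\bibitem{UQC} V.~Upreti, N.~Quesada and U.~Chabaud,
``Exponentially-improved effective descriptions of physical bosonic
systems,'' arXiv:2604.18720.

\bibitem{LBL} X.~Lu, B.~N. Bakalov and Y.~Liu, ``Efficient qubit
simulation of hybrid oscillator-qubit quantum computation,''
arXiv:2603.09233.

\bibitem{UCHA} V.~Upreti, U.~Chabaud, Z.~Holmes and A.~Angrisani,
``When quantum resources backfire: Non-gaussianity and symplectic
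coherence in noisy bosonic circuits,'' arXiv:2510.07264.

\bibitem{Hofmann} H.~F. Hofmann, T.~Ide, T.~Kobayashi and A.~Furusawa,
Phys. Rev. A {\bf62}, 062304 (2000).

\bibitem{CGH} F.~Caruso, V.~Giovannetti and A.~S. Holevo,
New J. Phys. {\bf8}, 310 (2006).

\bibitem{Zheng} G.~Zheng, W.~He, G.~Lee, K.~Noh and L.~Jiang,
PRX Quantum {\bf6}, 030314 (2025).

\bibitem{Tverberg} H.~Tverberg, J. London Math. Soc. {\bf41}, 123
(1966).

\bibitem{KL} E.~Knill and R.~Laflamme, Phys. Rev. A {\bf55}, 900
(1997).

\bibitem{SBP} R.~Schack, T.~A. Brun and I.~C. Percival,
J. Phys. A {\bf28}, 5401 (1995).

\bibitem{WildeEC} M.~M. Wilde, Phys. Rev. A {\bf98}, 042338 (2018).

\bibitem{MQ} F.~M. Miatto and N.~Quesada, Quantum {\bf4}, 366 (2020).

\bibitem{MK} H.~Maassen and B.~K\"ummerer, ``Purification of quantum
trajectories,'' IMS Lecture Notes Monogr. Ser. {\bf48}, 252 (2006).

\bibitem{MS} A.~Moitra and M.~Saks, ``A polynomial time algorithm for
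lossy population recovery,'' FOCS (2013).

\bibitem{PSW} Y.~Polyanskiy, A.~T. Suresh and Y.~Wu, ``Sample
complexity of population recovery,'' COLT (2017).

\end{thebibliography}

\end{document}
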